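# A short proof of Doucha's theorem on generic Cantor actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doucha proved that a countable group has a comeager conjugacy class of Cantor actions if and only if its projectively isolated subshifts are dense. For finitely generated groups he proved that this is also equivalent to the genericity of shadowing. We give a short, self-contained proof that the three conditions are equivalent for every countable group. Apart from elementary topology, it uses only Baire's category theorem and Brouwer's characterization of the Cantor set.

## 1. Introduction

Let $G$ be a countable group and $\mathcal C=\{0,1\}^{\mathbb N}$. Let $\mathrm{Act}$ be the Polish space of continuous actions of $G$ on $\mathcal C$, and let $S(A)$ be the space of subshifts of $A^G$. The remaining definitions are recalled in Section 2.

**Theorem.** *For every countable group $G$ the following are equivalent.*

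1. *$G$ has the strong topological Rokhlin property: some conjugacy class is comeager in $\mathrm{Act}$.*
2. *For every finite alphabet $A$, the projectively isolated subshifts are dense in $S(A)$.*
3. *The actions with shadowing are comeager in $\mathrm{Act}$.*
4. *There is a countable family $\mathcal K$ of subshifts such that comeagerly many actions have all their symbolic factors in $\mathcal K$.*

### Previous results

Property (1) holds for $\mathbb Z$ (Kechris and Rosendal [KR]) and for finitely generated free groups (Kwiatkowska [Kw]). It fails for $\mathbb Z^d$ with $d\ge2$ (Hochman [H2]).

The main theorem of Doucha [D, Theorem A] states that (1)⇔(2) and (3)⇒(1) for all countable groups, and that (1)⇒(3) for finitely generated groups. I know of two earlier proofs of all or part of it.

* **Doucha's proof.** The implication (2)⇒(1) uses Rosendal's criterion for a comeager orbit [BMT, Proposition 3.2] and the existence of a dense conjugacy class [H2]. For (1)⇒(3), the generic action is written as an inverse limit of projectively isolated subshifts. This limit is converted into a Mittag-Leffler inverse limit of subshifts of finite type, and a shadowing theorem of Lin, Chen and Zhou [LCZ] is applied. The implications (1)⇒(2) and (3)⇒(1) are two further category arguments.
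* **The proof of Doucha, Melleray and Tsankov [DMT].** They recover (1)⇔(2), through Stone duality, from a general model-theoretic theorem on topological Fraïssé classes. They also identify the generic action as the Fraïssé limit of the projectively isolated subshifts. Their framework covers other spaces too, such as the space of minimal actions, which we do not treat.

### What is new

The main contribution is a direct proof of the whole theorem. It needs no criterion for comeager orbits, no dense conjugacy class, no zero–one law, no model theory and no structure theorem for shadowing. The savings have three sources.

* Condition (4) follows at once from either (1) or (3). One application of Baire's theorem then gives (2) in both cases.
* We work with *stable* actions, those for which the subshift coded by each clopen partition is unchanged by small perturbations of the action. Every stable action has shadowing, by a direct check.
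* One lifting lemma shows both that stable actions are generic and that a back-and-forth argument can be run between any two sufficiently generic ones. No limit action has to be constructed.

The proof also removes finite generation from (1)⇒(3). As far as I know, it remains open whether a group that is not finitely generated can satisfy (1); see [D, DMT, S].

### Borrowed ideas

Lemma 1 is a more flexible form of the cut-and-paste construction in [D, Proposition 2.12]. The correspondence between actions and subshifts behind it goes back to [H1]. Fibre products are used in [D, §3.2], and the countability of sofic shifts is combined with Baire's theorem in [D, §6]. Coding pseudo-orbits by a subshift of finite type is standard; see [GM]. The back-and-forth method is classical. The extension property on which we run it is that of the Fraïssé limit in [DMT]. None of these results is assumed below.

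## 2. Definitions and notation

We use two classical theorems [Ke, 7.4 and 8.4].

* **Brouwer.** A nonempty compact metrizable zero-dimensional space without isolated points is homeomorphic to $\mathcal C$.
* **Baire.** A nonempty open subset of a Polish space is not meager.

A *system* is a nonempty compact metrizable zero-dimensional space with a continuous $G$-action. A *$G$-map* is a continuous equivariant map, and a *factor map* is a surjective $G$-map. If $Z$ is a system, we let $G$ act on $Z\times\mathcal C$ through the first coordinate. By Brouwer's theorem, $Z\times \mathcal C$ is homeomorphic to $\mathcal C$.

**Subshifts.** Alphabets are nonempty finite sets taken from a fixed countable stock, say the hereditarily finite sets. The group acts on $A^G$ by $(gz)(h)=z(hg)$. Inverting the coordinates turns this into the convention of [D]. A *subshift* is a nonempty closed invariant subset of $A^G$. A map of alphabets $\phi:B\to A$ is applied coordinatewise to $B^G$.

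A *window* is a finite set $F\subseteq G$ containing $1$. Write $X|_F=\{z|_F:z\in X\}$. The sets
$$N(X,F)=\{Y\in S(A): Y|_F=X|_F\}$$
form a countable base for the Hausdorff metric topology of $S(A)$.

A subshift $Y\subseteq B^G$ is *projectively isolated* if there are an alphabet $D$, a $G$-map $\psi:D^G\to B^G$ and a nonempty open set $N\subseteq S(D)$ such that
$$\psi(Z)=Y\quad\text{for all }Z\in N.$$
This is the definition of [D], with the local rule of $\psi$ extended to the full shift, as in [CV]. The map $\psi$ is determined by $z\mapsto\psi(z)(1)$, which depends on finitely many coordinates, and $N$ can be taken basic. Hence there are only countably many projectively isolated subshifts.

**Colourings.** A *colouring* is a continuous map $c:\mathcal C\to A$ into an alphabet. There are countably many colourings. We say that $d$ *refines* $c$ if $c=\phi d$ for a map of alphabets $\phi$. For $\alpha\in\mathrm{Act}$ put
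$$c^\alpha(x)=\big(c(\alpha_gx)\big)_{g\in G},\qquad X_c(\alpha)=c^\alpha(\mathcal C)\in S(A).$$
Then $c^\alpha$ is a $G$-map, and $X_{\phi d}(\alpha)=\phi(X_d(\alpha))$. Conversely, any $G$-map $q:(\mathcal C,\alpha)\to A^G$ satisfies $q(x)(g)=q(\alpha_gx)(1)$. Therefore
$$q=c^\alpha,\quad\text{where } c(x)=q(x)(1).\tag{$*$}$$
So the *symbolic factors* of $\alpha$, that is, the subshifts onto which it factors, are exactly the countably many subshifts $X_c(\alpha)$.

**Actions.** The topology of $\mathrm{Act}$ is that of uniform convergence of each $\alpha_g$. A neighbourhood base at $\alpha$ is given by the open sets
$$U(\alpha,c,F)=\{\beta: c^\beta(x)|_F=c^\alpha(x)|_F\text{ for all }x\in\mathcal C\},$$
where $c$ is a colouring and $F$ a window. Refining $c$ shrinks this set, so we may always require $c$ to refine a given colouring. The map $X_c:\mathrm{Act}\to S(A)$ sends $U(\alpha,c,F)$ into $N(X_c(\alpha),F)$, so it is continuous.

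We call $\alpha$ **stable** if, for every colouring $c$, the map $X_c$ is constant on some neighbourhood of $\alpha$.

**Shadowing.** Let $d$ be a colouring and $F$ a window. A *$(d,F)$-pseudo-orbit* of $\alpha$ is a family $(x_g)_{g\in G}$ in $\mathcal C$ such that
$$d(x_{sg})=d(\alpha_sx_g)\qquad(s\in F,\ g\in G).$$
The action $\alpha$ has *shadowing* if for every colouring $c$ there are $d$ and $F$ such that every $(d,F)$-pseudo-orbit satisfies $(c(x_g))_{g}\in X_c(\alpha)$. The last condition says that some $x$ satisfies $c(\alpha_gx)=c(x_g)$ for all $g$.

This is the usual $\varepsilon$–$\delta$ definition. Indeed, for any colouring, sufficiently close points have the same colour, and there are colourings whose colour classes have arbitrarily small diameter.

## 3. Three lemmas

**Lemma 1 (realization).** *Let $U=U(\alpha,c,F)$, where $c:\mathcal C\to A$. Let $Z$ be a system and $q:Z\to A^G$ a $G$-map with $q(Z)|_F=X_c(\alpha)|_F$. Then there are $\beta\in U$ and a factor map $\pi:(\mathcal C,\beta)\to Z$ with $c^\beta=q\pi$.*

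*In particular, every subshift in $N(X_c(\alpha),F)$ equals $X_c(\beta)$ for some $\beta\in U$.*

*Proof.* As $p$ ranges over $X_c(\alpha)|_F$, the nonempty clopen sets
$$\{x\in\mathcal C:c^\alpha(x)|_F=p\}\qquad\text{and}\qquad\{z\in Z:q(z)|_F=p\}\times\mathcal C$$
partition $\mathcal C$ and $Z\times\mathcal C$ respectively. By Brouwer's theorem there is a homeomorphism $h:\mathcal C\to Z\times\mathcal C$ that matches these two sets for each $p$. Let $\beta$ be the action on $Z\times\mathcal C$ pulled back by $h$, and let $\pi$ be the first coordinate of $h$. Then $\pi$ is a factor map, and
$$q(\pi x)|_F=c^\alpha(x)|_F\qquad(x\in\mathcal C).$$
Evaluating at $1\in F$ and using $(*)$ gives $q\pi=c^\beta$. The displayed identity then says that $\beta\in U$.

For the last assertion, let $q$ be the inclusion of the subshift. ∎

**Lemma 2.** *Suppose that $X_c$ is constant near $\alpha$. Then there are a colouring $d$, a map $\phi$ with $c=\phi d$, and a window $F$ such that*
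$$\phi(Z)=X_c(\alpha)\quad\text{for all }Z\in N(X_d(\alpha),F).$$
*In particular, $X_c(\alpha)$ is projectively isolated.*

*Proof.* Choose a neighbourhood $U(\alpha,d,F)$, with $c=\phi d$, on which $X_c$ is constant. By Lemma 1, each $Z\in N(X_d(\alpha),F)$ equals $X_d(\beta)$ for some $\beta$ in this neighbourhood. Hence $\phi(Z)=X_c(\beta)=X_c(\alpha)$. ∎

For a colouring $c:\mathcal C\to A$, a map $\phi:B\to A$ and a subshift $Y\subseteq B^G$, define the open set
$$O(c,\phi,Y)=\bigcup_{d\,:\,\phi d=c}\operatorname{int}\{\beta\in\mathrm{Act}:X_d(\beta)=Y\}.$$

**Lemma 3 (lifting).** *If $Y$ is projectively isolated and $X_c(\alpha)=\phi(Y)$, then $\alpha$ lies in the closure of $O(c,\phi,Y)$.*

*Proof.* Choose a $G$-map $\psi:D^G\to B^G$, a subshift $Z\subseteq D^G$ and a window $E$ such that $\psi$ maps every member of $N(Z,E)$ onto $Y$. Enlarge $E$ so that $\psi(z)(1)$ depends only on $z|_E$. Let $U=U(\alpha,b,F)$, where $b$ refines $c$. We must show that $U$ meets $O(c,\phi,Y)$.

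The $G$-maps $c^\alpha$ and $\phi\psi|_Z$ have the same image $\phi(Y)$. So their fibre product
$$P=\{(x,z)\in\mathcal C\times Z: c^\alpha(x)=\phi\psi(z)\},\qquad g(x,z)=(\alpha_gx,gz),$$
is a system that projects onto both $\mathcal C$ and $Z$. Apply Lemma 1 to $U$, $P$ and the map $q(x,z)=b^\alpha(x)$, whose image is $X_b(\alpha)$. We obtain $\beta\in U$ and a factor map $(\pi_1,\pi_2):(\mathcal C,\beta)\to P$ with $b^\beta=b^\alpha\pi_1$. Since $b$ refines $c$,
$$c^\beta=c^\alpha\pi_1=\phi\psi\pi_2.$$
By $(*)$ there are colourings $e$ and $d$ with $e^\beta=\pi_2$ and $d^\beta=\psi\pi_2$. Then $X_e(\beta)=Z$ and $\phi d=c$.

Now let $\gamma\in U(\beta,e,E)$. For every $x$ we have $e^\gamma(x)|_E=e^\beta(x)|_E$, and therefore
$$\psi(e^\gamma(x))(1)=\psi(e^\beta(x))(1)=d(x).$$
By $(*)$, $d^\gamma=\psi e^\gamma$. Since $X_e(\gamma)\in N(Z,E)$, it follows that $X_d(\gamma)=\psi(X_e(\gamma))=Y$. Thus $X_d$ equals $Y$ on a neighbourhood of $\beta$, and $\beta\in U\cap O(c,\phi,Y)$. ∎

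## 4. Proof of the theorem

We show that each of (1) and (3) implies (4), that (4) implies (2), and that (2) implies both (3) and (1).

**(1)⇒(4).** Conjugate actions have the same symbolic factors, and each action has only countably many.

**(3)⇒(4).** Let $\alpha$ have shadowing, let $c$ be a colouring, and take $d$ and $F$ as in the definition of shadowing. Since orbits are pseudo-orbits,
$$X_c(\alpha)=\{(c(x_g))_g:(x_g)_g\text{ is a $(d,F)$-pseudo-orbit of }\alpha\}.$$
The right side is determined by $F$ and the finitely many colourings $c$, $d$ and $d\circ\alpha_s$ for $s\in F$. There are only countably many such data. So the actions with shadowing have, all together, only countably many symbolic factors.

**(4)⇒(2).** Let $N\subseteq S(A)$ be open and nonempty, and pick $X\in N$. As $X$ is a factor of the Cantor system $X\times\mathcal C$, we have $X=X_c(\alpha)$ for some $\alpha$ and $c$. So the open set $X_c^{-1}(N)$ is nonempty. By (4) it is covered, up to a meager set, by the countably many closed sets $X_c^{-1}(\{K\})$ with $K\in\mathcal K\cap N$. By Baire's theorem one of these has nonempty interior. The corresponding $K\in N$ is projectively isolated by Lemma 2.

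**(2) implies that the stable actions are comeager.** Fix a colouring $c$. The set of actions near which $X_c$ is constant is open. Since there are countably many colourings, it suffices to show that this set is dense.

Let $U=U(\alpha,b,F)$, where $b$ refines $c$. By (2) and Lemma 1 there is $\beta\in U$ such that $Y=X_b(\beta)$ is projectively isolated. By Lemma 3, applied to $\beta$, the set $U$ meets $O(b,\mathrm{id},Y)$. On this last open set $X_b$ is constant, and hence so is $X_c$.

**(2)⇒(3).** It now suffices to show that every stable action $\alpha$ has shadowing. Given $c$, take $d:\mathcal C\to B$, $\phi$ and $F$ from Lemma 2, and put
$$Z=\{z\in B^G:(gz)|_F\in X_d(\alpha)|_F\text{ for all }g\in G\}.$$
This subshift contains $X_d(\alpha)$, and so $Z|_F=X_d(\alpha)|_F$. By Lemma 2, $\phi(Z)=X_c(\alpha)$.

Let $(x_g)$ be a $(d,F)$-pseudo-orbit and put $z(g)=d(x_g)$. For $s\in F$ and $g\in G$,
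$$(gz)(s)=d(x_{sg})=d(\alpha_sx_g)=d^\alpha(x_g)(s).$$
Hence $z\in Z$, and $(c(x_g))_g=\phi(z)\in X_c(\alpha)$, as required.

**(2)⇒(1).** Let $R$ be the set of stable actions that lie on the boundary of none of the countably many open sets $O(c,\phi,Y)$ with $Y$ projectively isolated. The boundary of an open set is nowhere dense, so $R$ is comeager. We show that any two actions $\alpha,\beta\in R$ are conjugate.

*Extension property.* Suppose that $c,c':\mathcal C\to A$ satisfy $X_c(\alpha)=X_{c'}(\beta)$. Then for every colouring $a:\mathcal C\to\{0,1\}$ there is a colouring $a':\mathcal C\to\{0,1\}$ with
$$X_{(c,a)}(\alpha)=X_{(c',a')}(\beta).$$

Indeed, $Y=X_{(c,a)}(\alpha)$ is projectively isolated by Lemma 2. If $\phi:A\times\{0,1\}\to A$ is the projection, then $\phi(Y)=X_{c'}(\beta)$. By Lemma 3, $\beta$ lies in the closure of $O(c',\phi,Y)$. It is not on the boundary, so it lies in $O(c',\phi,Y)$. Thus $X_d(\beta)=Y$ for some $d$ with $\phi d=c'$, and such a $d$ has the form $(c',a')$.

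*Back and forth.* The extension property also holds with $\alpha$ and $\beta$ exchanged. Start from the one-letter colouring and apply it alternately in the two directions. This produces colourings $a_n,b_n:\mathcal C\to\{0,1\}$ such that
$$X_{(a_1,\dots,a_n)}(\alpha)=X_{(b_1,\dots,b_n)}(\beta)\qquad\text{for all }n,$$
where we choose $a_{2k-1}$ and $b_{2k}$ to be the $k$-th coordinate function of $\mathcal C$. Consider the $G$-maps
$$I(x)=(a_n^\alpha(x))_{n\ge1},\qquad J(x)=(b_n^\beta(x))_{n\ge1}$$
from $(\mathcal C,\alpha)$ and $(\mathcal C,\beta)$ into $\prod_{n\ge1}\{0,1\}^G$. Both are injective, because the coordinate functions separate points. Their images are compact and have the same projection to the first $n$ factors for every $n$, so the images are equal. Hence $J^{-1}I$ is a homeomorphism of $\mathcal C$ that conjugates $\alpha$ to $\beta$.

So the comeager set $R$ lies in a single conjugacy class. This completes the proof of the theorem. ∎
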